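\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\theta_o}

\title{A sharp bound on the outerthickness\\ of graphs with given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The outerthickness $\ot(G)$ is the least number of outerplanar graphs whose
union is $G$. The formulas of Guy and Nowakowski show that both $K_n$ and
$K_{a,2a}$ have outerthickness $\sqrt{m/8}+O(1)$, where $m$ is the number of
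edges. In 2005, Poranen and M\"akinen conjectured that no graph with $m$ edges
exceeds this value by more than a constant.

In this paper, we prove their conjecture: there is an absolute constant $C$
such that
\[
  \ot(G)\le\sqrt{m/8}+C
\]
for every graph $G$ with $m$ edges. We also show that every nearly extremal
graph is close to one of the two examples above. As an application, the
maximum outerthickness of a graph of Euler genus at most $g$ is
$\sqrt{3g/8}+O(1)$.
\end{abstract}

\section{Introduction}

A classical way to measure how far a graph is from planarity is to split its
edges into few simple layers. The minimum number of layers is called the
\emph{thickness} when the layers are planar, the \emph{arboricity} when they are
forests, and the \emph{outerthickness} $\ot(G)$ when they are outerplanar.
Gon\c{c}alves~\cite{Gon} proved that planar graphs have outerthickness at most
two. Recently, Lee, Liu and Tsai~\cite{LLT} showed that computing $\ot$ is
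NP-hard. The two basic exact results go back to 1990.

\begin{theorem}[Guy--Nowakowski \cite{GN1,GN2}]\label{thm:GN}
For $n\ge2$ with $n\ne7$, and for $1\le a\le b$,
\[
 \ot(K_n)=\Big\lceil\frac{n+1}4\Big\rceil,\qquad
 \ot(K_{a,b})=\Big\lceil\frac{ab}{2a+b-2}\Big\rceil .
\]
\end{theorem}

Okada, Otachi and Volk~\cite{OOV} constructed $t$ edge-disjoint maximal
outerplanar graphs on any set of at least $4t$ vertices, and Xu and
Zha~\cite{XZ} bounded the outerthickness in terms of the genus. Further
results are collected in~\cite{MP}.

\subsection{Graphs with a given number of edges}

Among graphs of a given order, the complete graph has the largest
outerthickness by monotonicity. No such argument is available when only the
number $m$ of edges is given. Dean, Hutchinson and Scheinerman~\cite{DHS}
proved that the arboricity is at most $\lceil\sqrt{m/2}\,\rceil$, so the same
bound holds for $\ot$. They also conjectured the bound $\sqrt{m/16}+O(1)$ for
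the thickness. By Theorem~\ref{thm:GN}, the graphs $K_n$ and $K_{a,2a}$ both have
outerthickness $\sqrt{m/8}+O(1)$, which is half of the arboricity bound.
Poranen and M\"akinen proposed that this is the true maximum; see
also~\cite{MP}.

\begin{conjecture}[Poranen--M\"akinen \cite{PM}]\label{conj}
Every graph $G$ with $m$ edges satisfies $\ot(G)\le\sqrt{m/8}+O(1)$.
\end{conjecture}

To our knowledge, even the asymptotic form of this conjecture was open.

\subsection{Main results}

We confirm Conjecture~\ref{conj} with its additive error term.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ with $m$ edges
satisfies
\[
 \ot(G)\le\sqrt{m/8}+C .
\]
For every $m$, this is best possible up to the value of $C$.
\end{theorem}

The proof also describes the nearly extremal graphs.

\begin{theorem}\label{thm:stab}
For every $\eta>0$ there are $\delta>0$ and $m_0$ with the following property.
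If $G$ has $m\ge m_0$ edges and $\ot(G)\ge(1-\delta)\sqrt{m/8}$, then adding and
deleting at most $\eta m$ edges turns $G$ into $K_a$ or $K_{a,2a}$ for some $a$,
together with isolated vertices.
\end{theorem}

\begin{corollary}\label{cor:genus}
The maximum outerthickness of a graph of Euler genus at most $g$ is
$\sqrt{3g/8}+O(1)$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} determines two more extremal functions. The number of
$K_4$-minor-free graphs needed to cover $G$ is at most $\ot(G)$, and so is the
uncrossed number of $G$. For $K_n$ both parameters equal $n/4+O(1)$, by edge
counting and by~\cite{BHM}, respectively. Hence each has maximum
$\sqrt{m/8}+O(1)$ over graphs with $m$ edges.
\end{remark}

\paragraph{Proof overview of Theorem~\ref{thm:main}.}
Suppose that $\ot(G)=t+1$ exceeds $\sqrt{m/8}$ by a large amount. After deleting
vertices of small degree, the graph has $O(t)$ vertices. We relax the covering
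problem to a linear program and test its dual on stars and fans. This gives the
asymptotic bound and shows that the graph is close to $K_{4t}$ or $K_{2t,4t}$
(Claims~\ref{clm:dual} and~\ref{clm:stab}).

Near either graph, a full layer has about $8t$ edges, whereas $\sqrt{m/8}$
changes by one when $m$ changes by about $16t$. It is therefore enough to
profit from more than half of the missing edges, and to cover more than half of
the additional edges at no cost. The number of such edges can be very small, so
apart from this margin we may lose only $O(1)$ edges per layer on average. We
construct such layers separately in the two cases.

\paragraph{New ingredients.}
The use of regularity and the nibble to round a fractional packing is due to
Haxell and R\"odl~\cite{HR}; see also Yuster~\cite{Yus}. Completing an
approximate packing by Hamilton cycles appears in~\cite{KKOT}, and pushing a
sparse leftover into the parts of a partition is the cover-down idea
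of~\cite{BKLO}. We add the dual inequality~\eqref{eq:chain}, which detects both
extremal graphs, and a reserve of stars that turns the last paths into almost
maximal outerplanar graphs. We also need a balanced way to insert a vertex into
an arbitrary packing (Claim~\ref{clm:insert}).

\paragraph{Organization.}
The tools are stated in Section~\ref{sec:prelim}. Section~\ref{sec:proof}
contains the proofs of all three results, and Section~\ref{sec:concl} lists
some questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. A \emph{layer} is an outerplanar spanning
subgraph, possibly with isolated vertices. Recall that a graph is outerplanar
if and only if all its blocks are. A \emph{fan} is a linear forest joined to
one more vertex, its \emph{center}. A \emph{ladder} is the Cartesian product of
a path and $K_2$. Fans and squares of paths are outerplanar, and so is a ladder
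with at most one diagonal added in each $4$-cycle.

\begin{lemma}\label{lem:pendant}
If each isolated vertex of an outerplanar graph chooses at most one new
incident edge, then the resulting graph is outerplanar.
\end{lemma}

\begin{proof}
Direct each new edge away from a vertex that chose it. A set of $j$ formerly
isolated vertices chooses at most $j$ edges. Hence a cycle through such a
vertex is a directed cycle of new edges. These cycles are disjoint, so every
new block is an edge or a cycle.
\end{proof}

In particular, a graph with an orientation of maximum outdegree $d$ has
outerthickness at most $d$. A degeneracy ordering then gives
$\ot(G)\le\sqrt{2e(G)}$. We call an edge set \emph{negligible} if it has an
orientation with outdegrees $O(1)$.

\begin{lemma}\label{lem:wrap}
If the integers $x_v\in[0,L]$ have sum $LN$, then there are $L$ sets of size
$N$ such that each $v$ lies in exactly $x_v$ of them.
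\end{lemma}

\begin{proof}
List each $v$ in $x_v$ consecutive positions, and group the positions
modulo~$L$.
\end{proof}

\subsection{Embedding spanning subgraphs}

The next lemma is the switching argument of Sauer and Spencer~\cite{SS}. In
applications, $\Gamma$ consists of the relevant non-edges and the edges already
used.

\begin{lemma}\label{lem:embed}
Let $F$ and $\Gamma$ be graphs on the disjoint union $U_0\cup\dots\cup U_r$,
with $\Delta(F)\le6$ and with no common edge inside $U_0$. Suppose that
$|U_i|>12\Delta(\Gamma)+7$ for all $i\ge1$. Then the vertices of $F$ can be
permuted within each of $U_1,\dots,U_r$ so that $F$ and $\Gamma$ become
edge-disjoint.
\end{lemma}

\begin{proof}
A common edge has an end $u\in U_i$ with $i\ge1$. Choose $u'\in U_i$ outside
the sets $\{u\}\cup N_F(u)$, $N_\Gamma(N_F(u))$ and $N_F(N_\Gamma(u))$.
Exchanging $u$ and $u'$ in $F$ leaves no common edge at either vertex, so the
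number of common edges decreases.
\end{proof}

We use three kinds of graphs, which we call \emph{rings}.
\begin{itemize}
\item A \emph{square} has vertex set $\mathbb Z_N$ and edges $\{j,j+1\}$ and
$\{j,j+2\}$. The edges $\{j,j+2\}$ are its \emph{gaps}.
\item A \emph{crown} is obtained from a square by adding, for each gap, a new
vertex adjacent to both ends. Half of its vertices have degree $6$ and half
have degree $2$.
\item A \emph{prism} is the Cartesian product of an even cycle and $K_2$.
\end{itemize}
A ring becomes outerplanar when it is \emph{cut} between two consecutive
positions of its cycle, which removes at most five edges. A cut square is the
square of a path, and all remaining gaps lie on its outer face.

Any $O(n)$ rings of order $\Omega(n)$ in an $n$-vertex graph can be cut so that
the removed edges are negligible. Indeed, cut them in turn, avoiding the
$O(n/K)$ vertices already involved in $K$ cuts. Each vertex is involved in only
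$O(1)$ of the possible cuts of a ring, so this works for a large constant $K$.

\begin{lemma}\label{lem:equal}
Let $G$ have large even order $N$ and average degree $\bar d$. Let $L$ be an
integer with $\Delta(\overline G)\le L\le N/200$. Then $G$ has $L$ edge-disjoint
spanning crowns whose removal leaves all degrees within $4$ of $\bar d-4L$.
\end{lemma}

\begin{proof}
Round the numbers $L/2+(d(v)-\bar d)/4$ up or down to integers $x_v\in[0,L]$
with sum $LN/2$. Lemma~\ref{lem:wrap} gives $L$ sets of size $N/2$. For each
set in turn, embed a crown whose vertices of degree $6$ form that set.
Lemma~\ref{lem:embed} applies because $\Delta(\Gamma)\le7L$ throughout. The
vertex $v$ loses $2L+4x_v$ edges.
\end{proof}

\subsection{Packing and decomposition theorems}

Extending a result of Pippenger and Spencer~\cite{PS}, Kahn~\cite{Kahn} proved
that a hypergraph of fixed uniformity, maximum degree at most $D$ and
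codegrees $o(D)$ has chromatic index at most $(1+o(1))D$. We need a standard
consequence.

\begin{lemma}\label{lem:round}
For all $r$ and $\alpha>0$ there is $\beta>0$ with the following property. Give
each edge $e$ of a hypergraph of rank at most $r$ a weight $x_e\ge0$ and a
value $c_e\ge0$. Suppose that the total weight on each vertex is at most $1$,
and that on each pair of vertices is at most $\beta$. Then some matching has
value at least $(1-\alpha)\sum_e x_ec_e$.
\end{lemma}

\begin{proof}
For large $D$, take $\lfloor Dx_e\rfloor$ copies of each edge $e$, and enlarge
each copy to size $r+1$ using new vertices. Apply Kahn's theorem and take the
most valuable color class.
\end{proof}

The next two statements are special cases of the cited theorems. The first
uses Dross's bound $9/10$ for triangle decompositions~\cite{Dross}, and the
fact that a square of order divisible by $3$ is $3$-colorable and separable.
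The second holds because an almost complete bipartite graph is super-regular.

\begin{theorem}[Condon--Kim--K\"uhn--Osthus \cite{CKKO}]\label{thm:CKKO}
Fix $9/10<\rho\le1$ and $0<\nu<1$. Let $N$ be a large multiple of $3$, and let
$G$ be an $N$-vertex graph with all degrees $(\rho+o(1))N$. Then $G$ contains
$\lfloor(1-\nu)e(G)/(2N)\rfloor$ edge-disjoint spanning squares.
\end{theorem}

\begin{theorem}[Kim--K\"uhn--Osthus--Tyomkyn \cite{KKOT}]\label{thm:KKOT}
There is $\beta>0$ such that, for large even $z$, every spanning subgraph of
$K_{z,z}$ with minimum degree at least $(1-\beta)z$ contains
$\lfloor0.27z\rfloor$ edge-disjoint spanning prisms.
\end{theorem}

\begin{theorem}[Csaba--K\"uhn--Lo--Osthus--Treglown \cite{CKLOT}]\label{thm:Ham}
For large $N$ and even $D\ge N/2$, every $D$-regular graph on $N$ vertices
decomposes into Hamilton cycles.
\end{theorem}

We use Theorem~\ref{thm:Ham} in the following form. Sharper results of this
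type were obtained by Glock, K\"uhn and Osthus~\cite{GKO}.

\begin{lemma}\label{lem:linear}
Fix $1/2<\rho<1$. If all degrees of an $N$-vertex graph $G$ are $\rho N+O(1)$,
then $G$ decomposes into $\rho N/2+O(1)$ linear forests.
\end{lemma}

\begin{proof}
Let $q$ be a large constant, and let $D$ be the largest even integer with
$D(N-q)\le2e(G)$. By Dirac's theorem, we can remove fewer than $N$ edges of a
Hamilton cycle to obtain equality. These edges form a linear forest. For large
$N$ we now have $D-d(v)=\rho q+O(1)$, with an error independent of $q$. So
these integers lie in $[0,q]$, and their sum is $qD$. By Lemma~\ref{lem:wrap},
we can add $q$ vertices to get a $D$-regular graph. Apply Theorem~\ref{thm:Ham}
and delete the new vertices.
\end{proof}

\section{Proof of the sharp bound}\label{sec:proof}

Consider a sequence of graphs $G$ with
\begin{equation}\label{eq:setup}
 \ot(G)=t+1\to\infty\qquad\text{and}\qquad e(G)\le(8+o(1))t^2 .
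\end{equation}
We show that $\ot(G)\le\sqrt{e(G)/8}+O(1)$ along a subsequence. This proves the
upper bound in Theorem~\ref{thm:main}, since any sequence with
$\ot(G)-\sqrt{e(G)/8}\to\infty$ satisfies~\eqref{eq:setup}. Asymptotic notation
refers to $t\to\infty$, and we pass to subsequences freely.

\subsection{Reduction to a weighted problem}\label{sec:reduce}

Let $H$ be a subgraph of $G$ of minimum order with $\ot(H)=t+1$, and write
$n=|V(H)|$ and $m=e(H)$. If $d_H(v)\le t$, then Lemma~\ref{lem:pendant} lets us
add the edges at $v$ to $t$ layers covering $H-v$, a contradiction. Hence
\[
 \delta(H)>t\qquad\text{and}\qquad t<n\le(16+o(1))t .
\]

\begin{claim}\label{clm:dual}
There are weights $y_v\ge0$ on $V(H)$ and $w_e\ge0$ on $E(H)$ with
$\sum_vy_v=8t$ and $\sum_ew_e\ge(8-o(1))t^2$ such that
\begin{equation}\label{eq:dual}
 w_{uv}\le y_u\qquad\text{and}\qquad 2w_{uv}+w_{ux}+w_{vx}\le y_u+y_v
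\end{equation}
whenever $w_{uv}>0$ and $x\in V(H)$. Here $w_{ux}=0$ if $ux\notin E(H)$.
\end{claim}

\begin{proof}
Fix $0<\rho\ll\beta\ll1/L\ll1/K\ll\alpha\ll1$, and put
$\tau=t-\lceil\alpha n\rceil$. By Szemer\'edi's regularity lemma, $H$ has a
$\rho$-regular partition into clusters $V_1,\dots,V_k$ of size $s$ and at most
$\rho n$ other vertices, where $1/\rho\le k=O(1)$. Let $R$ be the graph on
$[k]$ formed by the regular pairs of density at least $\beta$.

A \emph{pattern} is an outerplanar graph $F$ on at most $2L+1$ vertices,
together with a homomorphism to $R$. Let $v_i(F)$ and $e_{ij}(F)$ count its
vertices over $i$ and its edges over $ij$. We first show that there are no
numbers $x_F\ge0$ satisfying
\begin{equation}\label{eq:LP}
 \sum_Fx_Fv_i(F)\le\tau s\quad(i\in[k]),\qquad
 \sum_Fx_Fe_{ij}(F)\ge e(V_i,V_j)\quad(ij\in E(R)).
\end{equation}
Suppose otherwise. By moving weight from patterns to their subgraphs, we may
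assume equality in the second family of constraints. By the counting lemma, a
pattern $F$ has $\Omega(n^{|F|})$ copies in $H$ that follow its homomorphism.
Moreover, almost every vertex of a cluster, and almost every edge of a regular
pair, plays each possible role in about the average number of copies. Discard
the small proportion of copies in which some role is played by an atypical
vertex or edge. Among the remaining copies, a given vertex plays a given role
in a proportion at most $(1+\beta)/s$. For an edge between $V_i$ and $V_j$, the
proportion is at most $(1+\beta)/e(V_i,V_j)$.

Define a hypergraph on $E(H)\cup(V(H)\times[\tau])$. A remaining copy $F'$ of
$F$ and an index $\ell\in[\tau]$ give the hyperedge
$E(F')\cup(V(F')\times\{\ell\})$, of value $e(F)$. Spread the weight
$x_F/(1+\beta)$ evenly over these hyperedges. By~\eqref{eq:LP}, every element
has total weight at most $1$. Since $x_F=O(n^2)$, each hyperedge has weight
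$O(n^{1-|F|})$. Two elements determine either at least three vertices of $F'$,
or at least two vertices and $\ell$. So every pair has weight $O(1/n)$.

Lemma~\ref{lem:round} now gives a matching that covers all but $O(\beta n^2)$
edges of $H$. Its copies with a common index are vertex-disjoint and form a
layer. Thus $\ot(H)\le\tau+O(\sqrt\beta\,n)\le t$, a contradiction.

By Farkas' lemma, there are $y_i\ge0$ and $w_{ij}\ge0$, with $w_{ij}=0$ for
$ij\notin E(R)$, such that
\[
 \sum_{ij}w_{ij}e(V_i,V_j)>\tau s\sum_iy_i,\qquad
 \sum_{ij}w_{ij}e_{ij}(F)\le\sum_iy_iv_i(F)\quad\text{for all }F .
\]
A single edge gives $w_{ij}\le y_i+y_j$. Hence $y\ne0$, and we may assume that
$\sum_iy_i=k$. Let $ij\in E(R)$ and $l\in[k]$. Consider a star with center over
$i$ and $L$ leaves over $j$. Consider also a path on $2L$ vertices alternating
between $i$ and $j$, with a center over $l$ joined to it wherever $R$ allows.
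These two patterns give
\[
 w_{ij}\le y_j+\frac{y_i}L,\qquad
 2w_{ij}+w_{il}+w_{jl}\le y_i+y_j+\frac{y_l+w_{ij}}L .
\]
Set $w_{ij}=0$ whenever $\max\{y_i,y_j\}>K$. By the first inequality, this
decreases $\sum w_{ij}e(V_i,V_j)$ by at most $s^2k^2(1/K+1/L)\le2n^2/K$. Then
add $2K/L$ to each $y_i$. Give each vertex and edge of $H$ the weight of its
cluster or pair, and weight zero if there is none. Now~\eqref{eq:dual} holds,
and $\sum_ew_e\ge(t-2\alpha n)\sum_vy_v$. Rescale, and let $\alpha$ tend to
zero slowly.
\end{proof}

\subsection{Stability and the exceptional vertices}

\begin{claim}\label{clm:stab}
We have $m=(8+o(1))t^2$, and one of the following holds.
\begin{enumerate}
\item[\rm(a)] $n=(4+o(1))t$, and $H$ has $o(t^2)$ non-edges.
\item[\rm(b)] $H$ differs in $o(t^2)$ edges from a complete bipartite graph on
$V(H)$ with parts of sizes $(2+o(1))t$ and $(4+o(1))t$.
\end{enumerate}
\end{claim}

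\begin{proof}
Put $D_u=\sum_vw_{uv}$, and let $D=D_x$ be the largest of these numbers. Set
$\zeta_u=y_u-w_{ux}$. By~\eqref{eq:dual}, we have $\zeta_u\ge0$, and
$2w_{uv}\le\zeta_u+\zeta_v$ whenever $w_{uv}>0$. Since $\sum_u\zeta_u=8t-D$,
\begin{equation}\label{eq:chain}
 2\sum_ew_e^2\le\sum_{uv\in E(H)}w_{uv}(\zeta_u+\zeta_v)
 =\sum_u\zeta_uD_u\le D(8t-D)\le16t^2 .
\end{equation}
Therefore
\[
 0\le\sum_e(w_e-1)^2=\sum_ew_e^2-2\sum_ew_e+m\le o(t^2).
\]
It follows that $m=(8+o(1))t^2$ and that each step of~\eqref{eq:chain} is tight
up to $o(t^2)$. In particular, $D=(4+o(1))t$. The Cauchy--Schwarz inequality
also gives $\sum_u|D_u-d(u)|=o(t^2)$.

Let $\eta\to0$ slowly. Call an edge $uv$ \emph{good} if $|w_{uv}-1|\le\eta$ and
$|\zeta_u+\zeta_v-2|\le\eta$. Call a vertex $u$ \emph{good} if all but $\eta t$
of its edges are good, and either $\zeta_u\le\eta$ or $|d(u)-4t|\le\eta t$. By
the tightness just noted, all but $o(t^2)$ edges and all but $o(t)$ vertices
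are good.

Suppose that some good vertex $u$ has $\eta<\zeta_u<2-2\eta$. It is joined by
good edges to $(4+o(1))t$ good vertices. Each of them has $\zeta>\eta$, and so
has degree $(4+o(1))t$. These degrees sum to $2m-o(t^2)$. Since $\delta(H)>t$,
there are only $o(t)$ other vertices, and (a) holds.

Otherwise, the good vertices split into a set $A'$ on which $\zeta\ge2-2\eta$
and a set $B'$ on which $\zeta\le\eta$. Every good edge between good vertices
joins $A'$ to $B'$. Thus $e(A',B')=(8+o(1))t^2$, and the degrees in $A'$ give
$|A'|=(2+o(1))t$. We have $y\ge2-2\eta$ on $A'$, and $y\ge1-\eta$ on $B'$
by~\eqref{eq:dual}. As $\sum_v y_v=8t$, we get $|B'|\le(4+o(1))t$, and (b)
follows.
\end{proof}

Since $e(G)-m=o(t^2)$, Claim~\ref{clm:stab} proves Theorem~\ref{thm:stab}.

In case (a), call a pair of vertices \emph{wrong} if it is a non-edge. In case
(b), a pair is wrong for a bipartition of $V(H)$ if it is an edge inside a part
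or a non-edge between the parts. We fix a bipartition $(A^*,B^*)$ with the
fewest wrong pairs. It differs from the one in (b) in $o(t)$ vertices, so we
may assume that $|A^*|=(2+o(1))t$. In both cases, let $\Psi=o(t^2)$ be the
number of wrong pairs, and let $\mu(v)$ count those containing $v$.

Let $\eps_0$ be a small absolute constant and $J$ a large one. Put
$\eps_j=2^{-j}\eps_0$ and $W_j=\{v:\mu(v)>\eps_jt\}$. Then
$\sum_{j=1}^J\eps_jt|W_j|\le2\sum_v\mu(v)=4\Psi$. So for some $j\le J$, the
constant $\eps=\eps_j$ and the \emph{exceptional set} $W=W_j$ satisfy
\begin{equation}\label{eq:W}
 \eps t|W|\le4\Psi/J .
\end{equation}
We may assume that $\eps$ is fixed along the sequence. Then $|W|=o(t)$. Choose
constants
\[
 0<\nu\ll\gamma\ll1/k\ll\eps,\qquad k\text{ even}.
\]
Implicit constants may depend on these parameters, except in terms that display
$\eps$, such as $O(\eps t)$, where they are absolute.

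The \emph{core} is obtained from $V(H)\setminus W$ by discarding $O(1)$
vertices, whose edges are negligible. In case (a), we make its size divisible
by $6k$. In case (b), we make the size of its intersection with $A^*$ divisible
by $2k$. Let $M$ be the number of wrong pairs in the core. For $v\in W$, let
$d_v$ be the number of neighbors of $v$ in the core, so $d_v\ge t-o(t)$. We
shall prove in both cases that
\begin{equation}\label{eq:goal}
 \ot(H)\le\sqrt{m/8}-\frac1{1000t}\Big(M+\sum_{v\in W}\mu(v)\Big)
 +O(\eps|W|)+O(1).
\end{equation}
Note that $M+\sum_{v\in W}\mu(v)\ge\Psi-O(t)$. Hence, for large $J$,
inequalities \eqref{eq:W} and~\eqref{eq:goal} give
$\ot(G)\le\sqrt{m/8}+O(1)$, as required.

Below, all rings are understood to be cut at a negligible cost, as in
Section~\ref{sec:prelim}. Edges and degrees are counted before cutting.

\subsection{The nearly complete case}

Assume (a), and let the core have $N=kz=(4+o(1))t$ vertices.

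\paragraph{Step 1: reserving stars.}
Take a tournament on $\mathbb Z_k$ containing all arcs $i-1\to i$, in which
every two vertices have a common in-neighbor. For large $k$, a random
orientation of the other pairs has this property. Partition the core into
\emph{cells} $V_1,\dots,V_k$ of size $z$, and put
\[
 s=\lfloor(1/2-10\eps)z\rfloor,\qquad s'=\lfloor\gamma N\rfloor .
\]
Choose pairwise disjoint sets $X_i\subseteq V_{i-1}$ of size $s$, and $X_{ij}$
of size $s'$ for $i<j$, with $X_{ij}$ in the cell of a common in-neighbor of $i$
and $j$. The \emph{star pairs} are the pairs between $X_i$ and $V_i$, and those
between $X_{ij}$ and $V_i\cup V_j$. They follow the arcs of the tournament, so
no pair occurs twice. Each vertex is in at most $3z$ star pairs.

We place the core vertices into this structure uniformly at random. By the
Chernoff and Markov inequalities, some placement has the following properties.
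\begin{itemize}
\item Each core vertex has at most $\eps z/2$ non-neighbors in each cell.
\item Each $v\in W$ has $d_v/k+o(t)$ neighbors in each cell.
\item At most $M/4$ star pairs are non-edges.
\end{itemize}
Each cell spans $\binom z2-o(t^2)$ edges. By omitting $o(t)$ matchings in each
cell, we can therefore reserve the same number of edges inside every cell. We
also reserve the star pairs. The unreserved edges of the core form a graph
$H_1$ with $\Delta(\overline{H_1})\le\eps N$.

\paragraph{Step 2: packing rings.}
By Lemma~\ref{lem:equal}, we can remove between $2\eps N$ and $3\eps N$
spanning crowns from $H_1$ so that all degrees become $(1-10\eps)N+O(1)$.
Theorem~\ref{thm:CKKO} then gives edge-disjoint spanning squares
$S_1,\dots,S_h$, where
\[
 (1-11\eps)N/4\le h\le N/4 .
\]
Each of these rings is one layer. In what remains of $H_1$, the degrees are at
most $2\nu N$ and differ by $O(1)$.

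\paragraph{Step 3: inserting the exceptional vertices.}
A new vertex may be joined to one or both ends of a remaining gap of a cut
square. The layer stays outerplanar as long as no gap is used twice.

\begin{claim}\label{clm:insert}
The vertices of $W$ can be inserted into $S_1,\dots,S_h$ so that each $v\in W$
has the same number $\ell_v/k$ of uncovered edges to every cell, where
\[
 z/10\le\ell_v/k\le3z/5\qquad\text{and}\qquad
 d_v-2\ell_v\ge\mu(v)/30-O(\eps t).
\]
\end{claim}

\begin{proof}
We treat the vertices of $W$ in turn. Let $U$ and $Z$ be the sets of neighbors
and non-neighbors of $v$ in the core, and put
\[
 \lambda=\frac{2h}N+\frac{|Z|}{15N} .
\]

\emph{A fractional insertion.} We seek weights in $[0,2/N]$ on the gaps, with
sum $1$ in each square, such that every $u\in U$ has load at least $\lambda$.
Here the \emph{load} of $u$ is the total weight of the gaps containing it. By
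the minimax theorem, it suffices to achieve
$\sum_ua_u\,\mathrm{load}(u)\ge\lambda N$ for any given nonnegative vector $a$
that vanishes on $Z$ and has sum $N$.

For a gap $uu'$, put $g(uu')=a_u+a_{u'}-2$. In each square these numbers sum to
zero. Hence the largest $N/2$ of them have sum at least
$\frac12\sum\max\{-g,0\}$. Giving these gaps weight $2/N$, we obtain
\[
 \sum_ua_u\,\mathrm{load}(u)\ge2h+\frac1N\sum_{\text{all gaps}}\max\{-g,0\} .
\]
Suppose that $u\in Z$ has position $j$ in $S_i$. The values of $g$ on the gaps
$\{j-2,j\}$, $\{j-1,j+1\}$ and $\{j,j+2\}$ add up to
$\sum_{u'\in N_{S_i}(u)}a_{u'}-6$. The squares are edge-disjoint, so the total
over all $i$ is at most $N-6h\le-N/5$. Each gap is counted for at most three
vertices $u$. Thus $\sum\max\{-g,0\}\ge|Z|N/15$, and the required weights exist.

\emph{Rounding.} Give the cell $V_j$ a set of $\lceil\lambda|U\cap V_j|\rceil$
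new elements, called tickets. For each $i\in[h]$, form a random hyperedge as
follows. Choose a gap of $S_i$ according to the weights. Retain each of its
ends $u\in U$ with probability $\lambda/\mathrm{load}(u)$, and let each retained
end draw a uniform ticket from its cell. The hyperedge consists of $i$, the
retained ends and their tickets. Its weight is its probability, and its value
is the number of retained ends.

Every element has total weight at most $1$. Since the squares are
edge-disjoint, every pair has weight $O(1/t)$. Discard the outcomes that repeat
a ticket, or that use a gap already cut or occupied. At most $|W|+2$ gaps per
square are unavailable, so the weighted total value is still $\lambda d_v-o(t)$.

By Lemma~\ref{lem:round}, some insertion of $v$ covers $\lambda d_v-o(t)$ of its
edges. The tickets allow at most $\lambda d_v/k+o(t)$ of these in any cell, so
each cell receives $\lambda d_v/k+o(t)$ of them. Undoing $o(t)$ inserted edges
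makes the uncovered numbers equal, with $\ell_v=(1-\lambda)d_v+o(t)$. Both
estimates now follow from $d_v\ge N/4-o(t)$, from
$|Z|=N-d_v=\mu(v)-o(t)$, and from the bounds on $h$.
\end{proof}

For each $v\in W$, we add one layer to cover the remaining $\ell_v$ edges. In
every cell, take a path through the $\ell_v/k$ uncovered neighbors of $v$ and
join it to $v$. On the rest of the cell, take the square of a spanning path.
Lemma~\ref{lem:embed} finds these among the unused reserved edges of the cell.
The layer has $2N-O(1)$ edges, and it uses equally many edges inside each cell.

\paragraph{Step 4: covering the edges between cells.}
By K\"onig's theorem, the unused edges of $H_1$ between $V_i$ and $V_j$ split
into $s'$ matchings of size at most $z/10$, some possibly empty. We extend each
matching to a spanning linear forest of $V_i\cup V_j$ with at most two
components, using unused edges inside the two cells. To do so, take any such
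forest on $V_i\cup V_j$ in which no additional edge joins two matched vertices.
Then apply Lemma~\ref{lem:embed}, with $U_0$ the set of matched vertices and
$U_1,U_2$ the rest of the two cells. The lemma applies because, throughout
Steps 3 and 4, the unavailable pairs inside a cell form a graph of maximum
degree at most $\eps z/2+2ks'+o(t)\le\eps z$.

Make each forest a fan by joining it to its own vertex of $X_{ij}$. A
$1$-factorization of $K_k$ arranges these fans into $(k-1)s'$ groups. Each group
has $k/2$ fans whose forests partition the core, so it contains $2N-O(1)$ pairs.

\paragraph{Step 5: finishing inside the cells.}
Apart from the stars at the sets $X_i$, all unused edges of the core now lie
inside cells. The cells had equally many reserved edges, and the degrees left
in $H_1$ after Step 2 differed by $O(1)$. Step 3 treated all cells equally, and
each group in Step 4 reduced the degree sum of each cell by $2z-O(1)$. So the
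unused graphs in the cells have the same average degree up to $O(1)$.

By Lemma~\ref{lem:equal}, we can remove the same number of crowns from each
cell, between $4\eps z$ and $6\eps z$, so that all degrees become $2s+O(1)$. One
crown from each cell gives a layer with $2N$ edges. The vertices of $W$ are
isolated in these layers, so the edges inside $W$ can be added to them by
Lemma~\ref{lem:pendant}.

By Lemma~\ref{lem:linear}, the remaining edges in $V_i$ form $s$ linear forests
and a negligible set. Join each forest, with all vertices of $V_i$, to its own
vertex of $X_i$. This gives $s$ groups of $k$ fans, containing $2Ns-O(N)$ pairs
in total.

Finally, we turn every group from Steps 4 and 5 into a layer. Each center $x$
also lies in the forest of another fan of its group, where it has at most three
edges. Delete these edges and direct them away from $x$. No vertex is a center
twice, so the deleted edges are negligible. The fans of a group are now
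vertex-disjoint. Omitting the star pairs that are non-edges leaves a layer
of~$H$.

\paragraph{Counting the layers.}
Let $T$ be the number of layers constructed. They cover all but a negligible
set of edges. They were built from $2NT-O(N)$ distinct pairs, not counting the
edges inserted in Claim~\ref{clm:insert} or those inside $W$. Hence
\[
 2NT\le\binom N2-M+\frac M4+\sum_{v\in W}\ell_v+O(N).
\]
On the other hand, $m\ge\binom N2-M+\sum_{v\in W}d_v$, which gives
\[
 \sqrt{m/8}\ge\frac N4+\frac{\sum_{v\in W}d_v-M}{4N}-o(|W|+M/t)-1 .
\]
Subtracting, we find that
\[
 T-\sqrt{m/8}\le-\frac{M/2+\sum_{v\in W}(d_v-2\ell_v)}{4N}+o(|W|+M/t)+O(1).
\]
Together with Claim~\ref{clm:insert}, this proves~\eqref{eq:goal} in case (a).

\subsection{The nearly complete bipartite case}

Assume (b). Let $A\subseteq A^*$ and $B\subseteq B^*$ be the two sides of the
core, of sizes $a=(2+o(1))t$ and $b=(4+o(1))t$. Write $M=M_1+M_2$, where $M_1$
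counts the non-edges between $A$ and $B$, and $M_2$ counts the edges inside $A$
or $B$. Put
\[
 z=a/k,\qquad r=\lfloor b/z\rfloor\in\{2k-1,2k\},\qquad
 h=\lfloor(1-100\eps)t/r\rfloor,\qquad R=rh .
\]
Note that $z$ is even. Fix $B_0\subseteq B$ of size $b-rz<z$.

Suppose that $v\in W$ has $p$ neighbors in $A$ and $q$ neighbors in $B$. We
\emph{set aside} some of its edges.
\begin{itemize}
\item If $q-p\ge R$, then $v$ has \emph{type I}. We set aside
$\min\{q-p,2R\}$ edges from $v$ to $B$.
\item Otherwise $v$ has \emph{type II}. We set aside $R$ edges one at a time,
always from a side to which $v$ has the most edges left.
\end{itemize}
Let $A_v\subseteq A$ and $B_v\subseteq B$ be the ends of its other edges to the
core, and put $c_v=\max\{|A_v|,|B_v|\}$.

\begin{claim}\label{clm:cost}
Every $v\in W$ satisfies $d_v-2c_v\ge\mu(v)/3-O(\eps t)$.
\end{claim}

\begin{proof}
By the minimality of $(A^*,B^*)$,
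\[
 \mu(v)=\min\{4t-q+p,\ 2t-p+q\}+o(t)\le3t+o(t).
\]
For type I we have $c_v=\max\{p,q-2R\}$, so $d_v-2c_v\ge\min\{R,4R-q+p\}$. For
type II we have $c_v\le\max\{p-R,(p+q-R)/2+1\}$, so
$d_v-2c_v\ge\min\{R-2,2R-p+q\}$. The claim follows since $R=t-O(\eps t)$.
\end{proof}

Call an edge \emph{paid} if it joins $A$ to $B$, or joins some $v\in W$ to
$B_v$. Let $d^*(u)$ be the number of paid edges at $u\in B$. If $u$ is not
isolated in a layer and meets $j$ paid edges there, then the layer gives $u$ a
\emph{credit} of $j-1$. We shall construct $T$ layers such that
\begin{equation}\label{eq:credit}
 \text{every }u\in B\text{ has total credit }d^*(u)-T+O(1).
\end{equation}
Then the number of uncovered paid edges at $u$ equals, up to $O(1)$, the number
of layers in which $u$ is isolated. So Lemma~\ref{lem:pendant} will cover all
but a negligible set of them.

\paragraph{Step 1: one layer for each exceptional vertex.}
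Let $\sigma\to0$ slowly. Then $|W|\le\sigma t$, and all but $\sigma t$ core
vertices have at most $\sigma t$ non-neighbors on the other side. In this step
we use only these vertices.

Given $v\in W$, split the usable vertices of $A$ into $A^1,A^2\subseteq A_v$
and $A^3\subseteq A\setminus A_v$. Choose disjoint usable sets
$B^1\subseteq B_v$ and $B^2,B^3\subseteq B$ with $|B^i|=|A^i|$. Make these
choices with $|A^1|$ as large as possible, and then drop any pair $(A^i,B^i)$
with $|A^i|\le50\sigma t$. The unavailable pairs between the sides have maximum
degree at most $4\sigma t$. By Lemma~\ref{lem:embed}, the unused edges between
the sides contain spanning paths of $A^1\cup B^1$ and $A^2\cup B^2$, and a
spanning ladder of $A^3\cup B^3$. Join $v$ to $A^1\cup B^1\cup A^2$.

This layer covers all but $o(t)$ edges from $v$ to $A_v$. Its total credit is
$2|A^1|+|A^2|+2|A^3|-o(t)$. Writing this credit as $2a-\xi_v$, we have
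$|B_v|+\xi_v=c_v+o(t)$. We now define
\begin{equation}\label{eq:T}
 T=\bigg\lceil\frac{ab-M_1+\sum_{v\in W}(|B_v|+\xi_v)}{2a+b}\bigg\rceil
 =(1+o(1))t .
\end{equation}

\paragraph{Step 2: edges inside the sides.}
These edges form a graph of maximum degree at most $\eps t$ and size $o(t^2)$.
By Vizing's theorem, they split into at most $2\eps t$ matchings of size at most
$t/100$. For each matching, choose $a$ vertices of $B$ that include its ends in
$B$. Take a ladder between $A$ and these vertices in which the matching edges
are diagonals of $4$-cycles, any two at distance at least two. Keeping the
matched vertices fixed, Lemma~\ref{lem:embed} moves the ladder onto unused
edges of $H$. With its diagonals, it is a layer of total credit $2a-2$.

Here and in Steps 3 and 4, the unavailable pairs relevant to
Lemma~\ref{lem:embed} have maximum degree $O(\eps t)$, while all prescribed
parts have size at least $t/2$.

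\paragraph{Step 3: the vertices of $B_0$.}
Each $u\in B_0$ needs some further credit $j=t+O(\eps t)$ to reach $d^*(u)-T$.
Choose $j+1$ vertices of $A$ joined to $u$ by unused edges. By
Lemma~\ref{lem:embed}, we can connect them into a path through $j$ vertices of
$B\setminus B_0$, and cover the rest of $A$ by a disjoint ladder that also
avoids $B_0$. Join $u$ to the $j+1$ chosen vertices. This layer gives $u$ the
credit $j$, and its total credit is $2a-4$.

\paragraph{Step 4: balancing the credits.}
So far we have $f\le3\eps t$ layers. Put $L=T-f-R$, so that
$96\eps t\le L\le101\eps t$. Step 5 will use $R$ layers and give each
$u\in B\setminus B_0$ the credit $2kh$, which is $2aR$ in total. Let $j(u)$ be
the credit that $u$ still needs, apart from this, to reach $d^*(u)-T$.

By~\eqref{eq:T}, we have $\sum_{u\in B}(d^*(u)-T)=2aT-\sum_v\xi_v+O(t)$. The
first $f$ layers have total credit $2af-\sum_v\xi_v+O(t)$. Hence
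\[
 \sum_{u\in B\setminus B_0}j(u)=2aL+O(t).
\]
Any two of the numbers $j(u)$ differ by at most $\eps t+|W|+2f\le8\eps t$.
Choose integers $x_u=j(u)/2+O(1)$ with sum $aL$. Their average is $kL/r$, which
is close to $L/2$, so they all lie in $[0,L]$. Lemma~\ref{lem:wrap} gives $L$
sets of size $a$, with $u$ in $x_u$ of them. For each set, use
Lemma~\ref{lem:embed} to find a spanning prism between that set and $A$. These
$L$ layers give $u$ the credit $2x_u$.

\paragraph{Step 5: packing prisms.}
Partition $A$ and $B\setminus B_0$ at random into cells $A_1,\dots,A_k$ and
$B'_1,\dots,B'_r$ of size $z$. By the Chernoff bound, we may assume that the
unused graph between any $A_i$ and $B'_j$ has minimum degree $(1-O(\eps))z$. We
may also assume that each vertex of type I has at most $2h+o(t)$ set-aside edges
to each $B'_j$.

Since $h\le0.26z$, Theorem~\ref{thm:KKOT} gives $h$ edge-disjoint spanning
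prisms in every pair $(A_i,B'_j)$. For each $j\in\mathbb Z_r$, the prisms in the
pairs $(A_i,B'_{i+j})$ with $i\in[k]$ form $h$ layers, in which $B'_j$ is
isolated. We now have $T$ layers, and~\eqref{eq:credit} holds.

\paragraph{Step 6: the remaining edges.}
Each vertex of $B\setminus B_0$ still has at least $a-\eps t-3(f+L+kh)>t/3$
unused edges to $A$. Before the final use of Lemma~\ref{lem:pendant}, it will
lose at most $|W|$ more. So among any nine such vertices, two have a common
neighbor in $A$ along unused edges.

Let $v$ have type I, let $j\in\mathbb Z_r$, and consider the $h$ layers
associated with $j$ in turn. In each of them, at most $2|W|$ vertices of $B'_j$
have been used by other vertices of $W$. Suppose that at least $2|W|+9$
set-aside edges from $v$ to $B'_j$ are still uncovered. Then two of them, $vu$
and $vu'$, have ends $u,u'$ that are isolated in the layer and are joined to a
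common vertex $x\in A$ by unused edges. Add the $4$-cycle $xuvu'$. It is a new
block of the layer, and no credit changes. After this has been done for all
$j$, at most $|B_0|+o(t)$ set-aside edges at $v$ remain.

A vertex of type II assigns its $R$ set-aside edges to the $R$ layers of
Step~5. Every $v\in W$ then has at most $z+o(t)<L$ unpaid edges left, including
those inside $W$. It assigns them to distinct layers of Step~4. Each $u\in B$
assigns all but $O(1)$ of its uncovered paid edges to distinct layers in which
it is isolated. By Lemma~\ref{lem:pendant}, all layers remain outerplanar. Thus
$\ot(H)\le T+O(1)$.

\paragraph{Counting the layers.}
Since $2a+b=(8+o(1))t$ and $2a+b\ge\sqrt{8ab}$, equation~\eqref{eq:T} gives
\[
 T\le\sqrt{ab/8}+\frac{\sum_{v\in W}c_v-M_1}{8t}+o(|W|+M/t)+1 .
\]
From $m\ge ab-M_1+M_2+\sum_{v\in W}d_v$, we get
\[
 \sqrt{m/8}\ge\sqrt{ab/8}+\frac{\sum_{v\in W}d_v+M_2-M_1}{16t}-o(|W|+M/t).
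\]
Therefore
\[
 T-\sqrt{m/8}\le-\frac{M+\sum_{v\in W}(d_v-2c_v)}{16t}+o(|W|+M/t)+1 .
\]
Claim~\ref{clm:cost} now yields~\eqref{eq:goal} in case (b). This completes the
proof of the upper bound in Theorem~\ref{thm:main}.

\subsection{Sharpness and graphs on surfaces}

An outerplanar graph on $n\ge2$ vertices has at most $2n-3$ edges, so
$\ot(K_n)>n/4$. Given $m$, take $n=\lfloor\sqrt{2m}\rfloor$ and add disjoint
edges to $K_n$ until there are $m$ edges. This graph has outerthickness greater
than $\sqrt{m/8}-1/4$, which proves the sharpness in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Let $G$ have Euler genus at most $g$, and write $\ot(G)=t+1$. We may assume that
$t\ge\max\{12,\sqrt{3g/8}\}$. As in Section~\ref{sec:reduce}, take a subgraph
$H$ with the same outerthickness and $\delta(H)>t$. Euler's formula gives
$e(H)\le3|V(H)|+3g\le6e(H)/t+3g$, so $e(H)\le3g(1+12/t)$. By
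Theorem~\ref{thm:main},
\[
 \ot(G)\le(1+6/t)\sqrt{3g/8}+C\le\sqrt{3g/8}+6+C .
\]
Conversely, $K_n$ has Euler genus $n^2/6+O(n)$ by the map color
theorem~\cite{Rin}. So a complete graph of order $\sqrt{6g}-O(1)$ gives the
lower bound.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The maximum outerthickness is now known up to an additive constant when the
order, the size or the Euler genus is prescribed. The three answers are $n/4$,
$\sqrt{m/8}$ and $\sqrt{3g/8}$. Complete graphs attain all three, and $K_{a,2a}$
also attains the second.

\paragraph{The exact value.}
Our argument relies on the regularity lemma and gives no reasonable value of
$C$. By Theorem~\ref{thm:stab}, an exact result for large $m$ only requires the
study of graphs close to $K_a$ or $K_{a,2a}$.

\begin{problem}
Determine the maximum of $\ot(G)$ over graphs with $m$ edges. In particular,
does Theorem~\ref{thm:main} hold with $C=2$?
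\end{problem}

\paragraph{Further directions.}
Graphs of treewidth at most two are exactly the $K_4$-minor-free graphs, so our
result also treats layers of treewidth two. One may ask for the corresponding
constant for layers of treewidth at most $k$, or for $K_k$-minor-free layers.
Inequality~\eqref{eq:chain} uses only stars and fans, and it would be
interesting to know which graphs take their place in these classes.

\end{document}
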